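\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\OL}{\mathcal{O}L}

\title{\vspace{-0.7cm}Zero subsums in $\F_p^d$ via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Olson constant $\OL(\F_p^d)$ is the number of distinct vectors in $\F_p^d$ needed to guarantee that some nonempty collection of them adds up to zero. Confirming a conjecture of Nguyen and Vu, Pohoata and Zakharov showed that it equals $(d-1+o(1))p$ when $d\ge 2$ is fixed and the prime $p$ grows.

We give a short proof of their theorem, which needs only the pigeonhole principle, a greedy algorithm and the Combinatorial Nullstellensatz. It also gives a power saving: for some $c=c(d)>0$,
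$$\OL(\F_p^d)\le (d-1)p+O_d(p^{1-c}).$$
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group. Its \emph{Olson constant} $\OL(G)$ is the least $t$ such that any $t$ distinct elements of $G$ include a nonempty subset with sum zero. The subject goes back to Erd\H{o}s and Heilbronn \cite{EH64}, who obtained $\OL(\F_p)=O(\sqrt p)$, and to Szemer\'edi \cite{Sze70}, who extended this to $\OL(G)=O(\sqrt{|G|})$. The cyclic case is by now well understood. The value of $\OL(\F_p)$ was found by Nguyen, Szemer\'edi and Vu \cite{NSV08} for large primes and by Balandraud \cite{Bal12} for all primes, and Han, Liu and Zhong \cite{HLZ26} have recently treated all cyclic groups of large order.

We are concerned with $G=\F_p^d$, where $d\ge2$ is fixed and $p$ is a large prime. If repetitions are allowed, a theorem of Olson \cite{Ols69} says that the longest sequence with no zero subsum has length $d(p-1)$. For sets, the $(d-1)(p-1)$ vectors $e_i+te_1$, with $2\le i\le d$ and $t\ne0$, have no zero subsum, and the problem is to show that one cannot do much better. Gao, Ruzsa and Thangadurai \cite{GRT04} conjectured that $\OL(\F_p^d)=\OL(\F_p^{d-1})+p-1$ for large $p$, and proved this for $d=2$. Nguyen and Vu \cite{NV12} put forward the weaker statement that, for every $\epsilon>0$ and all large $p$,
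\begin{equation}\label{NV}
\OL(\F_p^d)\le(d-1+\epsilon)p,
\end{equation}
and verified it for $d=3$. The general case of \eqref{NV} is a theorem of Pohoata and Zakharov \cite{PZ22}, who adapted methods from Zakharov's work on the Erd\H{o}s--Ginzburg--Ziv problem \cite{Zak26}.

The purpose of this paper is to give a much simpler proof of \eqref{NV}. An explicit error term comes at no extra cost.

\begin{theorem}\label{main}
Let $d\ge2$ and $c=(7d)^{-d}$. For every prime $p$ that is large enough in terms of $d$,
$$\OL(\F_p^d)\le(d-1)p+3dp^{1-c}.$$
In particular, \eqref{NV} holds for every fixed $d\ge2$ and $\epsilon>0$ once $p$ is large enough.
\end{theorem}

Section 2 contains three short lemmas and one proposition, and Section 3 deduces Theorem \ref{main} from them. The only result quoted without proof is Alon's Combinatorial Nullstellensatz.

Here is the plan. We show that every large set contains a piece $B$ that can imitate copies of a single point: for \emph{every} $x$ in some affine subspace $U$ of positive dimension, and for nearly every $k\le|B|$, the vector $kx$ is a sum of $k$ distinct elements of $B$. We remove such pieces $B_1,\ldots,B_m$ from the given set until little is left, and choose the corresponding points $x_1,\ldots,x_m$ in a common hyperplane through the origin. This saves one dimension, so the Nullstellensatz gives a relation $\sum k_ix_i=0$ as soon as the pieces have slightly more than $(d-1)p$ elements in total. Each piece then supplies its own term $k_ix_i$.

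The choice of a hyperplane followed by the Nullstellensatz is taken from \cite{PZ22}. The idea of covering a space greedily by sums of pairs comes from Alon and Dubiner \cite{AD95}. It also underlies the rich hyperplane lemma of \cite{NV12} and Proposition 1 of \cite{PZ22}, which are the closest predecessors of our Proposition \ref{piece}. Our proof departs from \cite{PZ22} in two ways. First, the relation $\sum k_ix_i=0$ is lifted there all at once, using the union of the pieces that occur in it. This calls for a decomposition in which every union of pieces is ``tubular'', for an expansion theorem relative to the fibres of a tube, and for a random sparsification. We lift each term inside its own piece, so none of these is needed, and the pieces can be chosen independently of each other. Second, we replace the Alon--Dubiner expansion inequality, which rests on eigenvalue estimates, by a pigeonhole argument (Lemma \ref{box}) that we have not seen elsewhere.

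\section{Preliminaries}

Throughout, $d\ge2$ is fixed, $c=(7d)^{-d}$, and $p$ is a prime which is large in terms of $d$. An \emph{affine hyperplane} of an $r$-dimensional space is an affine subspace of dimension $r-1$. We write $C-C=\{a-b: a,b\in C\}$, and a sum of elements of $C-C$ may contain repeated terms.

\subsection{Short sums of differences}

If $C$ affinely spans $\F_p^r$, then every vector is a sum of at most $rp$ elements of $C-C$. Our first lemma improves on this when $C$ is far from lying in a hyperplane. See \cite{DL25} for related covering results, obtained by the polynomial method.

\begin{lemma}\label{box}
Let $r\ge1$ and $1\le L<p$ be integers. Suppose that every affine hyperplane of $\F_p^r$ contains fewer than $|C|/L^{2r}$ points of the set $C\subset\F_p^r$. Then every vector in $\F_p^r$ is a sum of at most $r(r+1)p/L$ elements of $C-C$.
\end{lemma}

\begin{proofof}{Lemma \ref{box}}
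Since $C$ lies in no affine hyperplane, we may choose coordinates so that $C-C$ contains $\pm e_1,\ldots,\pm e_r$. Let $\|v\|$ be the least number of elements of $C-C$ with sum $v$. Clearly $\|u+v\|\le\|u\|+\|v\|$.

Identify $\F_p^r$ with the integer points of $[0,p)^r$, and cut this cube into $L^{2r}$ cubes of side $p/L^2$. Let $L^{-1}$ be the inverse of $L$ in $\F_p$. One of the small cubes contains $L^{-1}a$ for at least $|C|/L^{2r}$ points $a\in C$. These points lie in no affine hyperplane, so they include affinely independent points $a_0,\ldots,a_r$. The vectors $v_i=L^{-1}(a_i-a_0)$, $1\le i\le r$, form a basis. Each is the difference of two points of the same small cube, and $Lv_i\in C-C$, so
$$\|v_i\|\le rp/L^2\qquad\text{and}\qquad\|Lv_i\|\le1.$$
Any integer $0\le j<p$ can be written as $j=j_1L+j_0$ with $0\le j_1\le p/L$ and $0\le j_0<L$. Therefore
$$\|jv_i\|\le j_1\|Lv_i\|+j_0\|v_i\|\le(r+1)p/L.$$
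Expanding an arbitrary vector in the basis $v_1,\ldots,v_r$ gives the lemma.
\end{proofof}

\subsection{From differences to subset sums}

We can now produce the pieces described in the introduction.

\begin{proposition}\label{piece}
Let $X\subset\F_p^d$ be a set with $|X|>p^{1-c}$. Then there are a subset $B\subset X$ with $\sqrt p<|B|<p$ and an affine subspace $U$ of positive dimension with the following property. For every $x\in U$ and every integer $k$ with
$$p^{-c}|B|\le k\le(1-p^{-c})|B|,$$
the vector $kx$ is a sum of $k$ distinct elements of $B$.
\end{proposition}

To obtain sums of distinct elements, we use an averaging argument which goes back to Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{Ols68}. For a nonempty proper subset $Y$ of $V=\F_p^r$, put $\rho(Y)=|Y|/|V\setminus Y|$.

\begin{lemma}\label{grow}
Suppose that $C\subset V$ and that every vector in $V$ is a sum of at most $q$ elements of $C-C$. Then for every nonempty proper subset $Y\subset V$ there are distinct $a,b\in C$ such that $Y'=Y+\{a,b\}$ satisfies $Y'=V$ or $\rho(Y')\ge(1+1/q)\rho(Y)$.
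\end{lemma}

\begin{proofof}{Lemma \ref{grow}}
Let $y=|Y|$ and $z=|V\setminus Y|$. The function $\lambda(v)=|(Y+v)\setminus Y|$ satisfies $\lambda(u+v)\le\lambda(u)+\lambda(v)$, and its average over $v\in V$ is $yz/(y+z)$. Write a vector at which $\lambda$ is at least this average as a sum of at most $q$ elements of $C-C$. One of the terms $a-b$ has
$$g:=\lambda(a-b)\ge\frac{yz}{q(y+z)}>0,$$
and in particular $a\ne b$. We have $|Y'|=y+g$, so if $Y'\ne V$ then
$$\frac{\rho(Y')}{\rho(Y)}=\frac{1+g/y}{1-g/z}\ge1+\frac gy+\frac gz\ge1+\frac1q,$$
as required.
\end{proofof}

\begin{proofof}{Proposition \ref{piece}}
Put $\eta_r=(7d)^{-r}$. Let $r$ be the least dimension for which some $r$-dimensional affine subspace $U$ contains more than $p^{1-\eta_r}$ points of $X$. The value $r=d$ qualifies by assumption. The value $r=0$ does not, because $X$ has no repeated elements. Write $\eta=\eta_r$, so that $c\le\eta\le1/14$, and let $B$ consist of $n=\lfloor p^{1-\eta}\rfloor+1$ points of $X\cap U$. Then $\sqrt p<n<p$. By the minimality of $r$, every affine hyperplane of $U$ contains at most $p^{1-7d\eta}$ points of $B$.

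Fix $x\in U$. The space $V=U-x$ is isomorphic to $\F_p^r$, and our task is to find $k$ distinct elements of $B'=B-x\subset V$ with sum zero. Take $L=\lceil p^{3\eta}\rceil<p$. Since $6d+1<7d$ and $p$ is large, every $C\subset B'$ with $|C|\ge n/2$ satisfies
$$|C|/L^{2r}\ge2^{-2d-1}p^{1-(6d+1)\eta}>p^{1-7d\eta}.$$
By Lemma \ref{box}, every such $C$ meets the hypothesis of Lemma \ref{grow} with $q=d(d+1)p^{1-3\eta}$.

Start with $Y=\{0\}$. As long as $Y\ne V$ and at least half of $B'$ is unused, apply Lemma \ref{grow} to the set $C$ of unused points, replace $Y$ by $Y+\{a,b\}$, and mark $a$ and $b$ as used. While $Y\ne V$ we have $p^{-d}\le\rho(Y)\le p^d$, so the number $s$ of steps satisfies
$$s\le\frac{2d\log p}{\log(1+1/q)}+1=O_d(p^{1-3\eta}\log p).$$
For large $p$ this gives $s\le p^{1-2\eta}\le p^{-c}n<n/4$. Thus more than half of $B'$ is still unused at the end, and the process must have stopped because $Y=V$. We have found disjoint pairs in $B'$ with
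\begin{equation}\label{cover}
\{a_1,b_1\}+\ldots+\{a_s,b_s\}=V.
\end{equation}

Any $k$ in the stated range satisfies $s\le k\le n-s$, so we can choose $k-s$ of the $n-2s$ unused points. Whatever their sum is, \eqref{cover} allows us to cancel it by adding one point from each pair. This gives $k$ distinct elements of $B'$ with sum zero.
\end{proofof}

\subsection{Restricted multiplicities}

The last ingredient is the linear case of Chevalley's theorem with restricted variables, due to Schauz \cite{Sch08} and Brink \cite{Bri11}. A version of it appears in \cite[Section 2.3]{PZ22}. We include the standard proof.

\begin{lemma}\label{chev}
Let $x_1,\ldots,x_m\in\F_p^{\ell}$, and let $K_1,\ldots,K_m\subset\F_p\setminus\{0\}$ be sets with $\sum_i|K_i|>\ell(p-1)$. Then there are $k_i\in K_i\cup\{0\}$, not all zero, such that $\sum_ik_ix_i=0$.
\end{lemma}

The Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alo99} states the following. If a polynomial $P(z_1,\ldots,z_m)$ over a field has degree $t_1+\ldots+t_m$ and its coefficient of $z_1^{t_1}\cdots z_m^{t_m}$ is nonzero, then $P$ takes a nonzero value on every product $S_1\times\ldots\times S_m$ of subsets of the field with $|S_i|>t_i$ for all $i$.

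\begin{proofof}{Lemma \ref{chev}}
Let $x_{ij}$ be the $j$-th coordinate of $x_i$, and put
$$P(z)=\prod_{j=1}^{\ell}\Bigg(1-\Big(\sum_{i=1}^m z_ix_{ij}\Big)^{p-1}\Bigg)-\prod_{i=1}^m\prod_{k\in K_i}\Big(1-\frac{z_i}{k}\Big).$$
The first term has degree at most $\ell(p-1)$, so the Nullstellensatz applies with $t_i=|K_i|$. It gives $k_i\in K_i\cup\{0\}$ with $P(k_1,\ldots,k_m)\ne0$. Since $P(0)=0$, some $k_i$ is nonzero, and so the second term vanishes at $(k_1,\ldots,k_m)$. Hence the first term does not, which means that $\sum_ik_ix_i=0$.
\end{proofof}

\section{Proof of Theorem \ref{main}}

Let $X\subset\F_p^d$ be a set of size $(d-1)p+\lfloor3dp^{1-c}\rfloor$, which is at most $dp$ for large $p$. Use Proposition \ref{piece} to remove pieces from $X$, one at a time, until at most $p^{1-c}$ points remain. We obtain disjoint sets $B_1,\ldots,B_m\subset X$ with associated affine subspaces $U_1,\ldots,U_m$. Every piece has more than $\sqrt p$ elements, so $m\le d\sqrt p<p$.

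Each $U_i$ has positive dimension, so a uniformly random linear form on $\F_p^d$ is constant on it with probability at most $1/p$. As $m<p$, some linear form $\xi$ is nonconstant on every $U_i$. It then takes every value on $U_i$, and we may pick a point $x_i\in U_i$ in the $(d-1)$-dimensional space $\ker\xi$.

Let $K_i$ be the set of integers in the interval $[\,p^{-c}|B_i|,\,(1-p^{-c})|B_i|\,]$. They are distinct and nonzero modulo $p$, because $|B_i|<p$. Also $|K_i|\ge(1-2p^{-c})|B_i|-1$, and so for large $p$
\begin{align*}
\sum_{i=1}^m|K_i|&\ge|X|-p^{1-c}-2p^{-c}|X|-m\\
&\ge(d-1)p+(d-1)p^{1-c}-1-d\sqrt p\;>\;(d-1)(p-1).
\end{align*}
Lemma \ref{chev}, applied in $\ker\xi\cong\F_p^{d-1}$, gives $k_i\in K_i\cup\{0\}$, not all zero, with $\sum_ik_ix_i=0$. By Proposition \ref{piece}, each $B_i$ has a subset of size $k_i$ with sum $k_ix_i$ (the empty set if $k_i=0$). These subsets are disjoint and not all empty, so their union is a nonempty subset of $X$ with sum zero. \hfill$\Box$

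\end{document}
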